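\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathrm N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\phat}{\widehat\phi}
\newcommand{\Usp}{U_{\mathrm{split}}}
\newcommand{\Udu}{U_{\mathrm{dual}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
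\numberwithin{equation}{section}

\begin{document}

\title[One-level densities beyond the transition]{One-level densities beyond the transition for Gr\"ossencharakters associated to CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi_d$ be the Gr\"ossencharakter of $E_d:y^2=x^3-dx$. David, Devin and Waxman computed the one-level density of the powers $\xi_d^k$, with $k\le K$ in a class modulo $8$, for Fourier support in $(-1,1)$. Their family is the case $q=1$ of a family of anticyclotomic twists of level $q$. Assuming GRH, we show that for almost every prime $q$ the family of that one level has the Katz--Sarnak density for support up to $1+\frac{\log q}{3\log (Kq)}$. The level may be an arbitrarily small power of $K$, and the support reaches $4/3$ when $K$ is bounded. This exhibits the transition at $1$ and separates $SO(\mathrm{even})$ from $SO(\mathrm{odd})$. We compute all lower order terms, including those created by the transition. Unconditionally, for $q=1$ and for every admissible prime $q$, we obtain the closed interval $[-1,1]$.
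\end{abstract}

\maketitle

\section{Introduction}

Fix an odd square-free integer $d$. The curve $E_d:y^2=x^3-dx$ has complex multiplication by $\Z[i]$, so $L(s,E_d)=L(s-\frac12,\xi_d)$ for a Gr\"ossencharakter $\xi_d$ of $\Q(i)$. Write $\xi_{d,k}$ for the primitive character that induces $\xi_d^k$. For $\alpha\in\{1,\dots,8\}$, David, Devin and Waxman \cite{DDW} studied the low-lying zeros of
\[
\cF_d^\alpha=\{L(s,\xi_{d,k}):k\ge1,\ k\equiv\alpha \bmod 8\}.
\]
They obtained a complete asymptotic expansion of the one-level density for test functions with Fourier support in $(-1,1)$. The densities predicted by Katz and Sarnak \cite{KS} have Fourier transforms that jump at $\pm1$, and the two orthogonal densities differ only beyond these points. Our aim is to reach this transition.

We place $\cF_d^\alpha$ in a sequence of families indexed by a level $q$. Write
$\xi_{d,\alpha}((z))=\omega(z)(z/|z|)^\alpha$, where $\omega$ is primitive of conductor $\ff$, and put $M:=\N(\ff)^{1/2}$. Throughout, $q$ is $1$ or a prime not dividing $2d$. Let $k\ge1$, and let $\chi$ be a character of
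$\cG_q:=(\Z[i]/q)^\times/(\Z/q)^\times$ such that
\begin{equation}\label{class}
\chi(1+i)=e^{\pi i(\alpha-k)/4}.
\end{equation}
Then $\xi_{k,\chi}((z)):=\omega(z)\chi(z)(z/|z|)^k$ is a Gr\"ossencharakter, and we set
\[
\cF_{d,q}^\alpha:=\{L(s,\xi_{k,\chi}): k\ge 1,\ \chi\text{ primitive modulo $q$ and satisfying \eqref{class}}\}.
\]
When $q=1$, condition \eqref{class} says that $k\equiv\alpha\bmod 8$, so $\cF_{d,1}^\alpha=\cF_d^\alpha$. In general there are $\asymp Kq$ members with $k\le K$, and their analytic conductors are $\ll(Kq)^2$. Thus, as in \cite{DDW}, the size of the family is only the square root of its conductor. All members have the same root number $W_q$ (Lemma~\ref{lem-sign}).

For an even Schwartz function $\phi$ whose transform $\phat(u)=\int_\R\phi(x)e^{-2\pi ixu}\dd x$ has compact support, define
\[
\cD(\phi,\xi_{k,\chi}):=\sum_{\gamma}\phi\Big(\frac{\gamma\log(k^2q^2M^2)}{2\pi}\Big),
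\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\xi_{k,\chi})$. Let $\cD(K;\phi,\cF_{d,q}^\alpha)$ be the mean of this quantity over the members with $k\le K$. The expected symmetry type $G$ is $Sp$ for even $\alpha$. For odd $\alpha$ it is $SO(\mathrm{even})$ if $W_q=1$ and $SO(\mathrm{odd})$ if $W_q=-1$. The corresponding densities $W_G$ are characterized by
\begin{equation}\label{WG}
\int_\R\phi(x)W_G(x)\dd x=\phat(0)+
\begin{cases}
-\int_0^1\phat(u)\dd u& G=Sp,\\
\int_0^1\phat(u)\dd u& G=SO(\mathrm{even}),\\
\phi(0)-\int_0^1\phat(u)\dd u& G=SO(\mathrm{odd}).
\end{cases}
\end{equation}
By GRH we mean the Riemann Hypothesis for all Hecke $L$-functions of $\Q(i)$.

\begin{thm}\label{thm-main}
Fix $d$, $\alpha$, $\phi$ as above and $J\in\mathbb N$. Let $K\ge8$ be an integer and put $\cL:=\log(KqM)$. With the bounded coefficients $C_m$ given by \eqref{Cm}, the formula
\begin{equation}\label{main}
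\cD(K;\phi,\cF_{d,q}^\alpha)=\int_\R\phi(x)W_G(x)\dd x+\sum_{m=1}^J\frac{C_m}{\cL^m}+O\Big(\frac1{\cL^{J+1}}+\frac{\log K}{K\cL}\Big)
\end{equation}
holds uniformly in $K$ and $q$ in each of the following cases.
\begin{enumerate}
\item[(i)] Unconditionally, for all $K$ and $q$, if $\supp\phat\subset[-1,1]$.
\item[(ii)] Under GRH, if $\supp\phat\subset[-\nu,\nu]$ and
\begin{equation}\label{range}
(Kq)^{\nu-1}\le q^{\lambda},\qquad q\notin\cE.
\end{equation}
Here $\nu>1$, $0<\lambda<\frac13$ and $\epsilon>0$ are fixed, and $\cE$ is a set of primes, independent of $K$ and $\phi$, with
\[
\#\{q\le Q:q\in\cE\}\ll Q^{\frac{1+3\lambda}2+\epsilon}.
\]
\end{enumerate}
\end{thm}

For example, if $K\asymp q^\kappa$ with any fixed $\kappa\ge0$, then \eqref{main} holds for almost all primes $q$ whenever
\[
\nu<1+\frac1{3(1+\kappa)}.
\]
There is no average over $q$ in \eqref{main}. The primes in the explicit formula go up to $(Kq)^{2\nu}$, which exceeds the square of the size of the family. Their contribution is evaluated with a power saving in Proposition~\ref{prop-split}.

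\begin{rem}
Part (i) with $q=1$ contains \cite[Thm.~1.1]{DDW} for fixed $d$, and adds the endpoints. We do not obtain $\nu>1$ for $q=1$, nor for any prescribed level. The split primes that matter have the form $a^2+b^2$ or $(a^2+b^2)/2$, with $q\mid b$ and $b$ at most about $q(Kq)^{\nu-1}$. For $q=1$ they include the primes $a^2+1$. In fact, Gou, Wang and Xu \cite{GWX} deduce an asymptotic formula for these primes from GRH and the Ratios Conjecture for the level one characters with $4\mid k$.
\end{rem}

The support $(-1,1)$ was first obtained by Waxman \cite{Wa} for $4\mid k$, and Holm \cite{Holm} extended this to the imaginary quadratic fields of class number one. The $d$-aspect for $k=1$ is treated in \cite{DDFW}. The closest result beyond the transition that we know of is due to Fouvry and Iwaniec \cite{FI03}. Under GRH they passed it for class group characters, a symplectic family, by averaging over the discriminant. As in their work, our new main term comes from counting primes represented by a quadratic form with one small variable.

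The arithmetic input is Proposition~\ref{prop-lines}. Under GRH it gives the Hardy--Littlewood asymptotic for primes $a^2+b^2$ with $a\asymp A$, for all but $O(B^{1/2+\epsilon})$ integers $b\asymp B$, even if $B$ is a very small power of $A$. For $B\asymp A$ there are unconditional results of this type, with larger exceptional sets, by Fouvry and Iwaniec \cite{FI97} and Merikoski \cite{Mer}; see \cite{GMPP} for $a^2+h$. These rest on bilinear forms. We instead adapt the conditional treatment of the exceptional set in Goldbach's problem by Hardy and Littlewood \cite{HL}, and by Kaczorowski, Perelli and Pintz \cite{KPP} in short intervals. Our exponential sum does not factor as theirs does, and the pointwise bound from GRH saves nothing. The saving comes from averaging over the numerators of the Farey fractions.

The larger support improves on the proportions $75\%$ and $25\%$ that support $(-1,1)$ gives, as in \cite[Cor.~1.3]{DDW}.

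\begin{cor}\label{cor}
Assume GRH, and let $q\to\infty$ with $K\ge 8$ and $q$ subject to \eqref{range}. Among the members of $\cF_{d,q}^\alpha$ with $k\le K$, the proportion whose order of vanishing at $s=\frac12$ equals $(1-W_q)/2$ is at least
\[
1-\frac1{4\nu^2}-o(1)\quad\text{if }G=Sp\text{ or }SO(\mathrm{odd}),\qquad
\Big(1-\frac1{2\nu}\Big)^2-o(1)\quad\text{if }G=SO(\mathrm{even}).
\]
\end{cor}

Section~\ref{sec-back} describes the characters and their root numbers. Section~\ref{sec-single} evaluates every term of the explicit formula other than the split primes. In Section~\ref{sec-average} we average over the family and prove part (i). Section~\ref{sec-lines} counts Gaussian primes on horizontal lines, and Section~\ref{sec-proof} deduces part (ii). The corollary is proved in Section~\ref{sec-nonvan}.

\section{Background}\label{sec-back}

We write $e(x)=e^{2\pi ix}$, $\chi_4$ for the non-trivial character modulo $4$, and $\Lambda$ for the von Mangoldt function of $\Z[i]$. A prime power ideal is called \emph{split} if it lies above a prime $p\equiv1\bmod4$. Implied constants may depend on $d,\phi,J,\nu,\lambda,\epsilon$, but not on $k,K,q$.

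\subsection{Gr\"ossencharakters}
We take the following facts from \cite[\S2]{DDW}. The conductor $\ff$ is $(1)$ if $\alpha\equiv0\bmod4$ and $(2d)$ if $\alpha\equiv2\bmod4$. For odd $\alpha$ it is $((2+2i)d)$ or $(4d)$ according as $d\equiv1$ or $3\bmod4$. Factor $\omega=\prod_p\omega_p=\omega_2\,\omega_{\rm odd}$ over the rational primes. For odd $p$, the character $\omega_p$ is a power of the quartic residue symbol and is trivial on the rational integers prime to $p$. Put
\[
(\eta,\eta'):=\begin{cases}(1,\chi_4)&\alpha\text{ even},\\(\chi_4,1)&\alpha\text{ odd},\end{cases}
\qquad \iota:=\omega_2(i).
\]
Since $\omega(-1)=(-1)^\alpha$, we have $\omega_2(n)=\eta(n)$ for odd $n\in\Z$.

For prime $q$, the group $\cG_q$ has order $h(q):=q-\chi_4(q)$, and its non-trivial characters are primitive modulo $q$. We extend $h$ multiplicatively to square-free integers. The class of $1+i$ has order $4$ in $\cG_q$. Hence \eqref{class} forces $k\equiv\alpha\bmod2$, and for such $k$ it has $h(q)/4$ solutions $\chi$. The trivial character is one of them exactly when $k\equiv\alpha\bmod 8$. Squaring \eqref{class} gives $\chi(i)i^{k-\alpha}=1$, so $\xi_{k,\chi}$ is well defined on ideals. It satisfies $\xi_{k,\chi}(\overline{\fn})=\overline{\xi_{k,\chi}(\fn)}$, so its $L$-function is self-dual.

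\subsection{Computing Root Numbers}
By \cite[Lem.~2.5]{DDW}, the root number $W_1$ of $\xi_{d,\alpha}$ is $1$ for even $\alpha$. For odd $\alpha$, the table in that lemma is equivalent to
\begin{equation}\label{W1}
W_1=i\chi_4(|d|)\times
\begin{cases}
\iota& d\equiv3\bmod4,\\
2^{-1/2}e^{-\pi i\alpha/4}(1+\iota)\,\overline{\omega_{\rm odd}(1+i)}& d\equiv1\bmod4.
\end{cases}
\end{equation}
To compare the two, insert the values from \cite[\S2]{DDW}: $\iota=(-i)^\alpha$ if $d\equiv\pm1\bmod8$, $\iota=i^\alpha$ if $d\equiv\pm3\bmod8$, and $\overline{\omega_{\rm odd}(1+i)}=i^{\alpha(d-1)/4}$ if $d\equiv1\bmod4$.

\begin{lem}\label{lem-sign}
Every member of $\cF_{d,q}^\alpha$ has root number $W_q=\eta(q)W_1$.
\end{lem}

\begin{proof}
Let $g$ be the generator of $\ff$ listed above. By \cite[(3.85), (3.86)]{IK}, the root number of $\xi_{k,\chi}$ is
\[
\frac{i^{-k}}{qM}\Big(\frac g{|g|}\Big)^k\sum_{t\bmod gq}\omega(t)\chi(t)\,e\Big(\re\frac t{gq}\Big).
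\]
Write $t=qt_1+gt_2$. If $q$ is prime, summing over each coset of $(\Z/q)^\times$ gives
\[
\sum_{t_2\bmod q}\chi(t_2)e\Big(\frac{\re t_2}q\Big)=\sum_{t_2\in\cG_q}\chi(t_2)\big(q\mathbf 1_{q\mid\re t_2}-1\big)=q\chi(i),
\]
and the outer equality is trivial for $q=1$. The root number is therefore
\[
W_1\,\omega(q)\cdot\chi(i)i^{\alpha-k}\cdot\chi(g)(g/|g|)^{k-\alpha}.
\]
Now $k-\alpha$ is even, and $g$ is a rational multiple of $1$ or $1+i$. So the last two factors equal $1$ by \eqref{class}.
\end{proof}

\section{Computing $\cD(\phi,\xi_{k,\chi})$}\label{sec-single}

Put $\cL_k:=\log(kqM)$. This is at least $\log2$ for all $k\ge 1$ with $k\equiv\alpha\bmod2$. For a primitive $\xi=\xi_{k,\chi}$, the completed $L$-function is $(qM/\pi)^s\Gamma(s+\frac k2)L(s,\xi)$. The explicit formula (see \cite[\S3]{DDW}) reads
\begin{equation}\label{explicit}
\begin{split}
\cD(\phi,\xi)={}&\frac1{\cL_k}\int_\R\phi(x)\Big(\log\frac{qM}\pi+\re\frac{\Gamma'}\Gamma\Big(\frac{k+1}2+\frac{\pi ix}{\cL_k}\Big)\Big)\dd x\\
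&-\frac1{\cL_k}\sum_{\fn}\frac{\Lambda(\fn)\xi(\fn)}{\N(\fn)^{1/2}}\,\phat\Big(\frac{\log\N(\fn)}{2\cL_k}\Big).
\end{split}
\end{equation}
Let $\Usp(k,\chi)$ be the contribution of the split $\fn$, including the minus sign. We use the same notation for the trivial character modulo $q$. All our lower order terms come from the next lemma.

\begin{lem}\label{lem-expand}
Let $\Phi$ be holomorphic and of polynomial growth on $0\le\re v\le\frac12$, apart from a pole at $0$ with expansion $\Phi(v)=a_{-1}/v+\sum_{j\ge0}a_j(-v)^j$. For $u\in\R$ and $y\ge\log2$,
\[
\frac1{2\pi i}\int_{(\frac12)}\phi\Big(\frac{yv}{2\pi i}\Big)e^{-uyv}\Phi(v)\dd v
=a_{-1}\int_u^\infty\phat(t)\dd t+\sum_{j=0}^{J-1}\frac{a_j\phat^{(j)}(u)}{y^{j+1}}+O(y^{-J-1}).
\]
\end{lem}

\begin{proof}
The function $\phi$ is entire and decays rapidly in horizontal strips. So for any real $c$,
\begin{equation}\label{mellin}
\frac1{2\pi i}\int_{(c)}\phi\Big(\frac{yv}{2\pi i}\Big)e^{-uyv}\dd v=\frac{\phat(u)}y.
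\end{equation}
Integrating and differentiating in $u$ evaluates the contributions of $a_{-1}/v$ and of $a_j(-v)^j$ for $j<J$. The remainder of $\Phi$ is $\ll|v|^J(1+|v|)^{O(1)}$. Moving its integral to $\re v=0$ gives the error term.
\end{proof}

Define $c_j=c_j(d,\alpha,q)$ by
\begin{equation}\label{Phi0}
\Phi_0(v):=-\log2\pi-\sum_{\substack{\fn\text{ not split}\\(\fn,q)=1}}\frac{\Lambda(\fn)\xi_{d,\alpha}(\fn)}{\N(\fn)^{(1+v)/2}}
=-\frac{(-1)^\alpha}v+\sum_{j\ge0}c_j(-v)^j.
\end{equation}
We have $\xi_{d,\alpha}((p))=(-1)^\alpha$ at the unramified inert primes. Hence $\Phi_0(v)$ differs from $(-1)^\alpha\big(\frac{\zeta'}\zeta(1+v)-\frac{L'}L(1+v,\chi_4)\big)$ by a function that is holomorphic and bounded on $\re v\ge-\frac14$, uniformly in $q$. Lemma~\ref{lem-expand} therefore applies to $\Phi_0$, unconditionally and uniformly in $q$.

\begin{prop}\label{prop-single}
For every member of $\cF_{d,q}^\alpha$,
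\[
\cD(\phi,\xi_{k,\chi})=\phat(0)-(-1)^\alpha\int_0^\infty\phat(u)\dd u+\sum_{j=0}^{J-1}\frac{c_j\phat^{(j)}(0)}{\cL_k^{j+1}}+\Usp(k,\chi)+O\Big(\frac1{\cL_k^{J+1}}+\frac1{k\cL_k}\Big).
\]
\end{prop}

\begin{proof}
By Stirling's formula,
\begin{equation}\label{stirling}
\re\frac{\Gamma'}\Gamma\Big(\frac{k+1}2+it\Big)=\log\frac k2+O\Big(\frac{1+|t|}k\Big).
\end{equation}
So the first line of \eqref{explicit} is $\phat(0)-\phat(0)\log(2\pi)/\cL_k+O(1/(k\cL_k))$. By \eqref{class}, $\xi_{k,\chi}$ agrees with $\xi_{d,\alpha}$ on the non-split prime powers coprime to $q$. Now apply \eqref{mellin}, and then Lemma~\ref{lem-expand} with $\Phi=\Phi_0$ and $u=0$.
\end{proof}

\section{Computing $\cD(K;\phi,\cF_{d,q}^\alpha)$}\label{sec-average}

From now on, all sums over $k$ are restricted to $k\equiv\alpha\bmod2$. Let $\cR$ denote the expression inside the $O$-term of \eqref{main}. For $j<J$ we have
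\[
\frac1{\cL_k^{j+1}}=\sum_{n=0}^{J-j-1}\binom{j+n}n\frac{\log^n(K/k)}{\cL^{j+n+1}}+O\Big(\frac{(1+\log(K/k))^{J+1}}{\cL^{J+1}}\Big).
\]
This is Taylor's formula when $\log(K/k)\le\cL/2$, and is trivial otherwise. On each class modulo $8$, the mean of $\log^n(K/k)$ over $k\le K$ is $n!+O(K^{-1}\log^nK)$. Therefore the mean of $\cL_k^{-j-1}$ is
\begin{equation}\label{kmean}
\sum_{m=j+1}^J\frac{(m-1)!}{j!\,\cL^m}+O(\cR).
\end{equation}
The error term of Proposition~\ref{prop-single} has mean $O(\cR)$, as one sees by separating $K\ge q$ from $K<q$. The same statements hold for means over the family, because the multiplicity of $k$ depends only on $k\bmod8$. It remains to study the split primes.

Let $\mu\in\{1,1+i\}$. Put $\Lambda_\mu(z):=\omega(t)\Lambda((t))$ if $z=\mu t$ with $(t)$ a split prime power, and $\Lambda_\mu(z):=0$ otherwise. For $r\in\{1,q\}$ define
\begin{align}
V_{k,\mu}(z)&:=\frac{e^{ik\arg z}}{\cL_k\,|z/\mu|}\,\phat\Big(\frac{\log|z/\mu|}{\cL_k}\Big),\nonumber\\
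T_r(k)&:=-\sum_\mu e^{-i\alpha\arg\mu}\sum_{\substack{b\ge1\\ r\mid b}}\sum_{a\in\Z}\Lambda_\mu(a+bi)V_{k,\mu}(a+bi).\label{Tr}
\end{align}

\begin{lem}\label{lem-orth}
The sum of $\Usp(k,\chi)$ over all characters $\chi$ of $\cG_q$ satisfying \eqref{class} is $\frac14h(q)T_q(k)$. For prime $q$, the trivial character contributes $\frac14T_1(k)$, with the terms not coprime to $q$ omitted.
\end{lem}

\begin{proof}
Let $\chi$ be any character of $\cG_q$ and put $\chi^\sharp(z)=\chi(z)e^{i(k-\alpha)\arg z}$. This function is trivial on the rational integers prime to $q$, and \eqref{class} says that the fourth root of unity $\chi^\sharp(1+i)$ equals $1$. As $u$ runs over the units, the eight numbers $\mu u$ represent each of $(1+i)^j$, $0\le j\le3$, twice modulo $\Q^\times$. Hence
\[
\mathbf 1_{\eqref{class}}\cdot\xi_{k,\chi}((t))=\frac{\xi_{d,\alpha}((t))}8\sum_{\mu,u}\chi^\sharp(\mu ut)
=\frac18\sum_{\mu,u}e^{-i\alpha\arg\mu}\,\omega(ut)\,\chi(\mu ut)\,e^{ik\arg(\mu ut)}.
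\]
If $(t)$ is split, then $z=\mu ut$ is not real and has no rational prime factor. In particular $q\mid\im z$ implies $(z,q)=1$, so $\sum_\chi\chi(z)=h(q)\mathbf 1_{q\mid\im z}$. Both claims follow, since $z$ and $-z$ contribute equally.
\end{proof}

\begin{lem}\label{lem-small}
Suppose that $\supp\phat\subset[-1,1]$. For every $N$ and for $r\in\{1,q\}$,
\[
\sum_{k\le K}T_r(k)\ll_N\frac{Kq}{r\cL^N}.
\]
The same bound holds if any set of terms $a+bi$ is omitted from \eqref{Tr}.
\end{lem}

\begin{proof}
Fix $z=a+bi$ with $\Lambda_\mu(z)\ne0$. Put $\rho=|z/\mu|$, $X=KqM$ and $u_k=(\log\rho)/\cL_k$. Then $|\Lambda_\mu(z)|\le2\log\rho$ and $\phat(u_k)/\cL_k=u_k\phat(u_k)/\log\rho$. The sequence $u_k$ decreases, and $\phat$ vanishes to infinite order at $1$. So the maximum and the total variation of $u_k\phat(u_k)$ on $k\le K$ are
\[
\ll_N\max(0,1-u_K)^{N+1}=\cL^{-N-1}\big(\log^+(X/\rho)\big)^{N+1}.
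\]
The partial sums of $e^{ik\arg z}$ are at most $|z|/b$ in modulus. By partial summation, the sum in the lemma is
\[
\ll\frac1{\cL^{N+1}}\sum_{\substack{b\le2X\\r\mid b}}\frac1b\sum_{a\in\Z}\Big(\log^+\frac{2X}{|a+bi|}\Big)^{N+1}\ll\frac X{r\cL^N}.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem-orth} and~\ref{lem-small}, the mean of $\Usp$ over the family is $O(\cL^{-J-1})$ when $\supp\phat\subset[-1,1]$. In this case every $\phat^{(j)}(1)$ in \eqref{Cm} vanishes. Proposition~\ref{prop-single} and \eqref{kmean} now give Theorem~\ref{thm-main}(i).

\section{Gaussian primes on horizontal lines}\label{sec-lines}

We now evaluate the inner sum of \eqref{Tr} for almost all $b$. In this section $\mu\in\{1,1+i\}$ is fixed, and $\epsilon>0$ is arbitrarily small and may change from line to line.

\subsection{The Singular Series}
Take $n=p$ if $p$ is an odd prime and $n=4$ if $p=2$, and define
\[
\fS_p(b):=\frac n{\#(\Z[i]/n)^\times}\sum_{\substack{t\in(\Z[i]/n)^\times\\ \im(\mu t)\equiv b\bmod n}}\omega_p(t),
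\qquad \fS(b)=\fS^{\mu}(b):=\prod_p\fS_p(b)\quad(b\ge1).
\]
Replacing $n$ by a higher power of $p$ does not change $\fS_p$. A change of variable gives
\begin{equation}\label{homog}
\fS_p(ub)=\omega_p(u)\fS_p(b)\qquad(u\in\Z,\ p\nmid u).
\end{equation}
Let $p$ be odd. Then $\fS_p$ is constant on the units, and $\fS_p(0)=\overline{\omega_p(\mu)}\,p/h(p)$. Its mean is $1$ if $\omega_p$ is trivial and $0$ otherwise. In terms of the Ramanujan sums $\mathsf c_s(b)$, this gives
\begin{equation}\label{Sp}
\fS_p(b)=1+\frac{\chi_4(p)\,\mathsf c_p(b)}{(p-1)h(p)}\quad(p\nmid\N\ff),\qquad
\fS_p(b)=\frac{\overline{\omega_p(\mu)}\,p\,\mathsf c_p(b)}{(p-1)h(p)}\quad(p\mid\N\ff).
\end{equation}

Put $m=4|d|$. For a reduced fraction $\beta=u/r$, let $\sigma(\beta)$ be the mean of $\omega(t)e(\beta\im(\mu t))$ over $t\in(\Z[i]/mr)^\times$. Whenever $m\mid n$, finite Fourier inversion gives
\[
\prod_{p\mid n}\fS_p(b)=\sum_{\beta\in n^{-1}\Z/\Z}\sigma(\beta)e(-b\beta).
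\]
By \eqref{Sp}, $\sigma(u/r)$ vanishes unless $r=r_0s$ with $r_0\mid m$ and $s$ square-free and prime to $m$. Moreover
\begin{equation}\label{sigma}
\sigma(u/r)\ll r^{-2+\epsilon}.
\end{equation}
The fractions with a given $s$ contribute $\frac{\chi_4(s)\mathsf c_s(b)}{\varphi(s)h(s)}\prod_{p\mid m}\fS_p(b)$ to $\fS(b)$. Let $\cB(S)\subset\Q$ be the set of these fractions with $s\le S$. Since $|\mathsf c_s(b)|\le(s,b)$, we have $\fS(b)\ll b^\epsilon$ and
\begin{equation}\label{trunc}
\fS(b)=\sum_{\beta\in\cB(S)/\Z}\sigma(\beta)e(-b\beta)+O(b^\epsilon S^{-1+\epsilon}).
\end{equation}

\subsection{A Mean Square Estimate}
Let $B$ be a power of $2$, and let $B\le b<2B$ and $A\ge B$. Put
\[
E(b;A,f):=\frac1A\sum_{a\in\Z}\Lambda_\mu(a+bi)f\Big(\frac aA\Big)-\frac{4\,\fS(b)}{\pi|\mu|^2}\int_\R f(x)\dd x.
\]
Let $\Delta_\mu(b;A)$ be the supremum of $|E(b;A,f)|$ over smooth $f$ with $\|f\|_{C^4}\le1$ that are supported in $|x|\le2$ if $A=B$, and in $\frac12\le|x|\le2$ if $A>B$.

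\begin{prop}\label{prop-lines}
Under GRH, uniformly for $A\ge B\ge 1$,
\[
\sum_{B\le b<2B}\Delta_\mu(b;A)^2\ll A^\epsilon B^{1/2}.
\]
\end{prop}

\begin{proof}
Since $\Delta_\mu(b;A)\ll A^\epsilon$, we may assume that $B$ is large. Fix a smooth $f_0$ that equals $1$ on the permitted support and is supported in $|x|\le3$ if $A=B$, and in $\frac14\le|x|\le3$ if $A>B$. Each permitted $f$ can be written as $\sum_{j\in\Z}a_jf_0(x)e(jx/6)$ with $a_j\ll(1+|j|)^{-4}$. The $C^2$ norm of $f_0(x)e(jx/6)$ is $O((1+|j|)^2)$. By Minkowski's inequality it suffices to prove
\begin{equation}\label{goal}
\sum_{B\le b<2B}|E(b;A,f)|^2\ll A^\epsilon B^{1/2}
\end{equation}
uniformly for smooth $f$ with the larger support and $\|f\|_{C^2}\le1$.

Fix a smooth $g$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. Set
\[
P(\beta):=\sum_{a,b}\Lambda_\mu(a+bi)f\Big(\frac aA\Big)g\Big(\frac bB\Big)e(b\beta),
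\qquad I(\tau):=\frac{4AB}{\pi|\mu|^2}\widehat f(0)\,\widehat g(-B\tau).
\]
We use the Farey dissection of order $R=\lceil B^{1/2}\rceil$. Writing $\beta=u/r+\tau$, the arc at $u/r$ contains the interval $|\tau|<1/(2rR)$ and is contained in $|\tau|\le1/(rR)$. In Steps 1 and 2 we fix $r\le R$ and $|\tau|\le1/(rR)$, and we put $n=mr$ and $T=R/r$. Note that $T\ge1$ and $B|\tau|\le T$.

\smallskip
\emph{Step 1: a single character.} Define $F(t)=f(x/A)g(y/B)e(\tau y)$, where $x+iy=\mu t$. For a character $\psi$ of $(\Z[i]/n)^\times$, we claim that
\begin{equation}\label{onechar}
E_\psi:=\sum_{t\in\Z[i]}\Lambda((t))\psi(t)F(t)-\mathbf 1_{\psi=1}\,I(\tau)\ll A^{1+\epsilon}T.
\end{equation}
Let $\widetilde F(\ell,s)=\frac1\pi\iint F(t)e^{-i\ell\arg t}|t|^{2s-2}$, the integral being taken with respect to area. By Fourier and Mellin inversion, the sum in \eqref{onechar} equals
\[
-\sum_{\ell:\ \psi(i)i^\ell=1}\frac4{2\pi i}\int_{(2)}\widetilde F(\ell,s)\frac{L'}L(s,\psi_\ell)\dd s,
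\qquad\psi_\ell((t)):=\psi(t)e^{i\ell\arg t}.
\]
Move the contour to $\re s=\frac12+\epsilon$. Under GRH the only pole crossed is at $s=1$, for $\psi=1$ and $\ell=0$. It contributes $4\widetilde F(0,1)=I(\tau)$. On the new line $\frac{L'}L(s,\psi_\ell)\ll\log(n(2+|\ell|+|s|))$; see \cite[Thm.~5.17]{IK}.

Write $\mu t=e^{w+i\theta}$. On the support of $F$ we have $e^w\asymp A$ and $|\sin\theta|\ll B/A$, so the support has measure $O(B/A)$ in $(w,\theta)$. Since $\partial_w=x\partial_x+y\partial_y$ and $\partial_\theta=x\partial_y-y\partial_x$, we have
\[
\partial_w^jF\ll T^j,\qquad\partial_\theta^jF\ll(TA/B)^j\qquad(0\le j\le2).
\]
Put $\Omega=1+(\im s/T)^2+(\ell B/(TA))^2$. On the new line, Plancherel's theorem and a direct estimate give, respectively,
\[
\sum_\ell\int\Omega^2|\widetilde F|^2\,|\mathrm ds|\ll A^{2+\epsilon}\frac BA,
\qquad
\sum_\ell\int\Omega^{-2}\Big|\frac{L'}L\Big|^2|\mathrm ds|\ll A^\epsilon\,\frac{T^2A}B.
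\]
The Cauchy--Schwarz inequality now yields \eqref{onechar}.

\smallskip
\emph{Step 2: averaging over the numerator.} On $(\Z[i]/n)^\times$, expand
\[
\omega(t)\,e\Big(\frac{\im(\mu t)}r\Big)=\sum_\psi a_\psi\psi(t),\qquad\text{so that}\quad\sum_\psi|a_\psi|^2=1.
\]
Every reduced class modulo $r$ has a representative $u$ prime to $n$. Replace $t$ by $ut$ in this expansion. The non-split prime powers and those not coprime to $n$ contribute $O(A)$ in total, so
\[
P\Big(\frac ur+\tau\Big)-\sigma\Big(\frac ur\Big)I(\tau)=\overline{\omega(u)}\sum_\psi\psi(u)\,a_\psi E_\psi+O(A).
\]
Group the characters $\psi$ by their restriction $\vartheta$ to $(\Z/n)^\times$. Each $\vartheta$ has at most $n^2/\varphi(n)$ extensions. Orthogonality in $u$, followed by Cauchy--Schwarz within each group, gives
\[
\sum_{u\in(\Z/n)^\times}\Big|\sum_\psi\psi(u)a_\psi E_\psi\Big|^2
=\varphi(n)\sum_\vartheta\Big|\sum_{\psi\text{ extends }\vartheta}a_\psi E_\psi\Big|^2\le n^2\max_\psi|E_\psi|^2.
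\]
Since $nT=mR$, we conclude from \eqref{onechar} that
\begin{equation}\label{arcs}
\sum_{u\in(\Z/r)^\times}\Big|P\Big(\frac ur+\tau\Big)-\sigma\Big(\frac ur\Big)I(\tau)\Big|^2\ll A^{2+\epsilon}R^2.
\end{equation}

\smallskip
\emph{Step 3: Parseval's identity.} Let $\cB=\cB(B^{1/4})$ and $P^\flat(\beta)=\sum_{\beta'\in\cB}\sigma(\beta')I(\beta-\beta')$. By Poisson summation, the coefficient of $e(b\beta)$ in $P^\flat$ is $\frac{4A}{\pi|\mu|^2}\widehat f(0)g(b/B)$ times the main term of \eqref{trunc}. Hence the left side of \eqref{goal} is
\[
\ll\frac1{A^2}\int_0^1|P(\beta)-P^\flat(\beta)|^2\dd\beta+B^{1/2+\epsilon}.
\]
Each $\beta'\in\cB$ has denominator at most $mB^{1/4}\le R$. So a point $\beta$ outside its arc satisfies $B|\beta-\beta'|\gg B^{1/4}$. By the rapid decay of $\widehat g$, on the arc at $u/r$ we have
\[
P^\flat\Big(\frac ur+\tau\Big)=\mathbf 1_{u/r\in\cB}\,\sigma\Big(\frac ur\Big)I(\tau)+O(A).
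\]
If $u/r\notin\cB$ and $\sigma(u/r)\ne0$, then $r>B^{1/4}$. Using \eqref{arcs}, \eqref{sigma} and $\int_\R|I|^2\ll A^2B$, we obtain
\[
\int_0^1|P-P^\flat|^2\ll\sum_{r\le R}\frac{A^{2+\epsilon}R^2}{rR}+A^2B\sum_{r>B^{1/4}}r^{-3+\epsilon}+A^2\ll A^{2+\epsilon}B^{1/2}.
\]
This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

It remains to prove part (ii). We may put finitely many primes into $\cE$, so let $q$ be a large prime. Proposition~\ref{prop-lines} leads us to compare $T_q(k)$ with
\[
T_q^*(k):=-\sum_\mu\frac{4e^{-i\alpha\arg\mu}}{\pi|\mu|^2}\sum_{\substack{b\ge1\\q\mid b}}\fS^\mu(b)\int_\R V_{k,\mu}(x+bi)\dd x.
\]

\subsection{The Transition Term}
Let $\cA(v)=\prod_p\cA_p(v)$, where
\[
\cA_p(v):=\begin{cases}
\dfrac{(p-\eta'(p)p^{-v})(p-\eta(p)p^v)}{(p-1)(p-\chi_4(p))}&p\mid\N\ff,\\[8pt]
1-(1-p^{-v})^2/(p-1)^2&p\nmid\N\ff,\ p\equiv1\bmod4,\\[2pt]
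(p^2-p^{-2v})/(p^2-1)&p\nmid\N\ff,\ p\equiv3\bmod4,\\[2pt]
1+(-1)^{\alpha/4}\sqrt2\,(2^{v/2}-2^{-v/2})&p\nmid\N\ff,\ p=2.
\end{cases}
\]
The product converges absolutely for $\re v>-\frac12$, and $\cA(0)=1$. Since $L(1,\chi_4)=\pi/4$, we may define $c_j^*=c_j^*(d,\alpha)$ by
\begin{equation}\label{Phi1}
\Phi_1(v):=-\frac4\pi(2\pi)^vL(1-v,\eta)L(1+v,\eta')\cA(v)=\frac{(-1)^\alpha}v+\sum_{j\ge0}c_j^*(-v)^j.
\end{equation}
With $c_j$ as in \eqref{Phi0}, the coefficients in Theorem~\ref{thm-main} are
\begin{equation}\label{Cm}
C_m:=(m-1)!\sum_{j=0}^{m-1}\frac{c_j\,\phat^{(j)}(0)+W_q\,c_j^*\,\phat^{(j)}(1)}{j!}.
\end{equation}

\begin{lem}\label{lem-series}
Put $\Theta(v)=1$ for even $\alpha$ and $\Theta(v)=4^v/(2i)$ for odd $\alpha$. For $\re v>1$,
\[
\sum_\mu e^{-i\alpha\arg\mu}|\mu|^{v-1}\sum_{\substack{b\ge1\\q\mid b}}\frac{\fS^\mu(b)}{b^v}
=\frac{W_q\,\Theta(v)}{(qM)^v}\,L(v,\eta)L(1+v,\eta')\cA(v)\,\varrho_q(v),
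\]
where $\varrho_q$ is holomorphic and equal to $1+O(1/q)$ on $\re v\ge0$.
\end{lem}

\begin{proof}
First drop the condition $q\mid b$. By \eqref{homog}, the inner series is then $\prod_pZ_p$ with $Z_p=\sum_{j\ge0}\fS_p(p^j)x_p^j$. Here $x_2=2^{-v}$, and $x_p=\eta(p)p^{-v}$ for odd $p$. For odd $p$, \eqref{Sp} gives
\[
Z_p=\frac p{h(p)(1-x_p)}\times
\begin{cases}
1-\chi_4(p)(1-x_p)/(p-1)&p\nmid\N\ff,\\
\overline{\omega_p(\mu)}\,(px_p-1)/(p-1)&p\mid\N\ff.
\end{cases}
\]
Equivalently,
\[
Z_p=\frac{\cA_p(v)}{(1-\eta(p)p^{-v})(1-\eta'(p)p^{-1-v})}\times
\begin{cases}
1&p\nmid\N\ff,\\
\overline{\omega_p(\mu)}\,\eta(p)p^{-v}&p\mid\N\ff.
\end{cases}
\]

Now take $p=2$. If $\mu=1$, then $\fS_2(1)=\frac12(\omega_2(i)+\omega_2(2+i))$, and $\fS_2(b)=\mathbf 1_{2\mid\alpha}$ for even $b$. If $\mu=1+i$, then $\fS_2(b)=0$ for even $b$, and
\[
\fS_2(1)=\tfrac12\big(\omega_2(1)+\omega_2(i)+\omega_2(3+2i)+\omega_2(2+3i)\big).
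\]
Translation by $2+2i$ changes the sign of $\omega_2$ if its conductor is $(4)$, and preserves $\omega_2$ otherwise. We obtain the following values of $Z_2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&\mu=1&\mu=1+i\\\hline
\alpha\equiv0\bmod4&1/(1-2^{-v})&2\\
\alpha\equiv2\bmod4&(2^{1-v}-1)/(1-2^{-v})&0\\
\alpha\text{ odd},\ d\equiv1\bmod4&0&1+\iota\\
\alpha\text{ odd},\ d\equiv3\bmod4&\iota&0
\end{array}
\]
Sum over $\mu$ and divide by $L(v,\eta)L(1+v,\eta')\cA(v)$. For even $\alpha$ the result is $M^{-v}$. For odd $\alpha$ we have $\cA_2(v)=2(1-2^{-1-v})$, and the result is
\[
\frac{\chi_4(|d|)}{2|d|^v}\times
\begin{cases}
\iota&d\equiv3\bmod4,\\
2^{(v-1)/2}e^{-\pi i\alpha/4}(1+\iota)\,\overline{\omega_{\rm odd}(1+i)}&d\equiv1\bmod4.
\end{cases}
\]
By \eqref{W1}, this equals $W_1\Theta(v)M^{-v}$.

Finally, the condition $q\mid b$ multiplies the series by
\[
\frac{Z_q-\fS_q(1)}{Z_q}=\eta(q)q^{-v}\varrho_q(v),\qquad
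\varrho_q(v)=\Big(1-\frac{\chi_4(q)(1-x_q)}{q-1}\Big)^{-1}.
\]
Lemma~\ref{lem-sign} completes the proof.
\end{proof}

Put $\Gamma_k(v)=\Gamma(\frac{k+1-v}2)/\Gamma(\frac{k+1+v}2)$ and
\[
\Udu(k):=\frac{W_q}{2\pi i}\int_{(\frac12)}\phi\Big(\frac{\cL_kv}{2\pi i}\Big)(2qM)^{-v}\,\Gamma_k(v)\Phi_1(v)\dd v.
\]
This has the form of the second term in the Ratios Conjecture; compare \cite{Wa}.

\begin{lem}\label{lem-dual}
We have $T_q^*(k)=\Udu(k)+O(1/q)$, and
\[
\Udu(k)=W_q\Big((-1)^\alpha\int_1^\infty\phat(u)\dd u+\sum_{j=0}^{J-1}\frac{c_j^*\phat^{(j)}(1)}{\cL_k^{j+1}}\Big)+O\Big(\frac1{\cL_k^{J+1}}+\frac1{k\cL_k}\Big).
\]
\end{lem}

\begin{proof}
Apply \eqref{mellin} and substitute $x=b\cot\theta$. This gives
\[
\int_\R V_{k,\mu}(x+bi)\dd x=\frac1{2\pi i}\int_{(\frac32)}\phi\Big(\frac{\cL_kv}{2\pi i}\Big)|\mu|^{1+v}b^{-v}\mathcal J_k(v)\dd v,
\]
where, by \cite[3.892.1]{GR} and the reflection formula,
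\[
\mathcal J_k(v):=\int_0^\pi e^{ik\theta}(\sin\theta)^{v-1}\dd\theta=2^{1-v}\Gamma(v)\Gamma_k(v)\times
\begin{cases}\cos(\pi v/2)&k\text{ even},\\ i\sin(\pi v/2)&k\text{ odd}.\end{cases}
\]
The functional equations of $\zeta(v)$ and $L(v,\chi_4)$ show that
\[
\mathcal J_k(v)\Theta(v)L(v,\eta)=\pi^v\,\Gamma_k(v)L(1-v,\eta).
\]
By Lemma~\ref{lem-series}, $T_q^*(k)$ is therefore the integral defining $\Udu(k)$, taken on $\re v=\frac32$ and with the extra factor $\varrho_q(v)$. The integrand is holomorphic for $0<\re v\le\frac32$. On the line $\re v=1/\cL_k$ the integral of its modulus is $O(1)$, so removing $\varrho_q$ costs $O(1/q)$.

For the second claim, write
\[
(2qM)^{-v}\Gamma_k(v)=e^{-\cL_kv}+e^{-\cL_kv}\big((k/2)^v\Gamma_k(v)-1\big).
\]
The first term is handled by Lemma~\ref{lem-expand} with $\Phi=\Phi_1$ and $u=1$. The second vanishes at $v=0$, so we may move its integral to $\re v=0$. There it is $O(|v|(1+|v|)/k)$ by \eqref{stirling}, and it contributes $O(1/(k\cL_k))$.
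\end{proof}

\subsection{The Split Primes}
Let $K'\asymp K$ be the number of $k\le K$ with $k\equiv\alpha\bmod2$.

\begin{prop}\label{prop-split}
Assume GRH. There are $\delta>0$ and a set $\cE$ as in Theorem~\ref{thm-main} with the following property. If $\supp\phat\subset[-\nu,\nu]$ and \eqref{range} holds, then the mean of $\Usp(k,\chi)$ over the members of $\cF_{d,q}^\alpha$ with $k\le K$ is
\[
\frac1{K'}\sum_{k\le K}\Udu(k)+O(q^{-\delta}).
\]
\end{prop}

\begin{proof}
We may assume that the number $\epsilon$ of Theorem~\ref{thm-main} is less than $1$. Let $Q$ be the power of $2$ with $Q\le q<2Q$, and put
\[
Y=Q^{\epsilon/14},\qquad C=Y^2Q^\lambda,\qquad A_0=Q^{1+\nu/(\nu-1)}.
\]

\smallskip
\emph{The exceptional set.} For $B\le b<2B$, let $\Delta(b)$ be the sum of $\Delta_\mu(b;A)$ over both $\mu$ and over the powers of two $A$ with $B\le A\le A_0$. We place $q$ in $\cE$ if
\[
\sum_{c\le C}\Delta(qc)>Y^{-5}.
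\]
This condition involves neither $K$ nor $\phi$. An integer $b\le2QC$ has $O(1)$ prime factors in $[Q,2Q)$. So Cauchy--Schwarz and Proposition~\ref{prop-lines}, applied with a sufficiently small exponent of $A$, give
\[
\#(\cE\cap[Q,2Q))\ll Y^{10}C\sum_{b\le2QC}\Delta(b)^2\ll Y^{11}C(QC)^{1/2}=Q^{\frac{1+3\lambda}2+\epsilon}.
\]
This is the required bound. From now on, $q\notin\cE$.

\smallskip
\emph{Smoothing.} By \eqref{range}, $\log K\ll\log q$. GRH gives $\sum_{\N\fn\le x}\Lambda(\fn)\xi_{k,\chi}(\fn)\ll x^{1/2}\log^2(xkq)$ \cite[Thm.~5.15]{IK}, and the non-split $\fn$ contribute $O(x^{1/2})$ to this sum. Hence $\Usp(k,\chi)\ll\log^2q$ for $1\le k\le2K$, also when $\chi$ is trivial. By Lemma~\ref{lem-orth}, $T_q(k)\ll\log^2q$, and the mean in the proposition is
\[
\frac1{K'}\sum_{k\le K}T_q(k)+O\Big(\frac{\log^2q}q\Big).
\]
Let $H=\max(1,K/Y)$. Choose a smooth $w$ that is supported in $[H/2,K+H/2]$, equals $1$ on $[H,K]$, and satisfies $w^{(j)}\ll_jH^{-j}$. On the integers, $w$ differs from the indicator function of $[1,K]$ at $O(K/Y)$ points, and at none if $H=1$. By Lemma~\ref{lem-dual}, which also gives $T_q^*(k)\ll1$, it suffices to prove
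\begin{equation}\label{compare}
\frac1{K'}\sum_kw(k)\big(T_q(k)-T_q^*(k)\big)\ll\frac1Y.
\end{equation}
We may then take $\delta=\epsilon/15$.

\smallskip
\emph{The weight.} Fix $\mu$ and put $V=\frac1{K'}\sum_kw(k)V_{k,\mu}$. It is supported in $|z|\le X:=\sqrt2(2KqM)^\nu$. By \eqref{range},
\[
X\ll Kq^{1+\lambda}\qquad\text{and}\qquad2X\le A_0.
\]
Write $z=x+iy=\rho e^{i\theta}$ with $y\ge q$. Each derivative in $k$ of the coefficient of $e^{ik\theta}$ in $V$ saves a factor $H$, because $k\ge H/2$. Poisson summation in $k$ therefore gives
\[
(\rho\partial_\rho)^{j_1}\partial_\theta^{j_2}V\ll_{j_1,j_2,N}\rho^{-1}K^{j_2}(1+H\sin\theta)^{-N}.
\]
We have $\rho\partial_x=\cos\theta\,\rho\partial_\rho-\sin\theta\,\partial_\theta$. So $\rho^j\partial_x^j$ is a combination, with bounded coefficients, of the operators $(\sin\theta)^{j_2}(\rho\partial_\rho)^{j_1}\partial_\theta^{j_2}$ with $j_1+j_2\le j$. Since $K\le YH$, it follows that
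\begin{equation}\label{Vbound}
\partial_x^jV(z)\ll_N\frac{Y^j}{|z|^{j+1}}\Big(1+\frac{Hy}{|z|}\Big)^{-N}\qquad(0\le j\le4).
\end{equation}

\smallskip
\emph{Summing over the lines.} Write $b=qc$. If $c>C$, then $Hb/X\gg Y$. Taking $N$ large in \eqref{Vbound}, we see that these lines contribute $O(1/Q)$ in total to \eqref{compare}.

Now let $c\le C$, with $B\le b<2B$. Take a smooth dyadic partition of unity $1=\sum_Af_A(x/A)$ over $A=B,2B,4B,\dots$. Here $f_B$ is supported in $|x|\le2$, the other $f_A$ are supported in $\frac12\le|x|\le2$, and their derivatives are uniformly bounded. Only $A\le2X$ can contribute, and $|x+bi|\asymp A$ on the piece indexed by $A$. By \eqref{Vbound}, the function $x\mapsto Af_A(x)V(Ax+bi)$ has $C^4$ norm $O(Y^4)$. Hence
\[
\sum_a\Lambda_\mu(a+bi)V(a+bi)-\frac{4\,\fS^\mu(b)}{\pi|\mu|^2}\int_\R V(x+bi)\dd x\ll Y^4\Delta(b).
\]
As $q\notin\cE$, the sum of the right side over $c\le C$ is at most $1/Y$. This proves \eqref{compare}.
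\end{proof}

We now combine Propositions~\ref{prop-single} and~\ref{prop-split} with Lemma~\ref{lem-dual} and \eqref{kmean}. The result is
\[
\cD(K;\phi,\cF_{d,q}^\alpha)=\phat(0)-(-1)^\alpha\Big(\int_0^\infty\phat(u)\dd u-W_q\int_1^\infty\phat(u)\dd u\Big)+\sum_{m=1}^J\frac{C_m}{\cL^m}+O(\cR).
\]
Since $\phi(0)=2\int_0^\infty\phat(u)\dd u$, the main term agrees with \eqref{WG} in all three cases. This completes the proof of Theorem~\ref{thm-main}.\qed

\section{Non-vanishing results}\label{sec-nonvan}

We deduce Corollary~\ref{cor} by the usual positivity argument, as in \cite{ILS} and \cite[\S7]{DDW}. Let $g$ be real, even and smooth, with support in $[-\nu/2,\nu/2]$ and $\int g=1$. Take $\phi=\widehat g^{\,2}$. Then $\phi\ge0$ on $\R$, $\phi(0)=1$ and $\phat=g*g$. Under GRH, the order of vanishing of $L(s,\xi)$ at $\frac12$ is at most $\cD(\phi,\xi)$. It is also congruent modulo $2$ to $r_0:=(1-W_q)/2$. So the proportion of members whose order exceeds $r_0$ is at most
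\[
\frac12\big(\cD(K;\phi,\cF_{d,q}^\alpha)-r_0\big)=\frac12\Big(\int_\R\phi(x)W_G(x)\dd x-r_0\Big)+o(1).
\]
Let $g$ tend to $\nu^{-1}\mathbf 1_{[-\nu/2,\nu/2]}$ in $L^2$. Then $\phat(0)\to\frac1\nu$ and $\int_0^1\phat\to\frac1\nu-\frac1{2\nu^2}$. By \eqref{WG}, the main term on the right tends to $\frac1{4\nu^2}$ for $Sp$ and $SO(\mathrm{odd})$, and to $\frac1\nu-\frac1{4\nu^2}$ for $SO(\mathrm{even})$. The corollary follows.\qed

\begin{thebibliography}{99}

\bibitem{DDFW} C.~David, L.~Devin, A.~Fazzari, E.~Waxman, Average analytic rank for the $L$-functions of the elliptic curves $y^2=x^3-dx$, arXiv:2608.06286.

\bibitem{DDW} C.~David, L.~Devin, E.~Waxman, One-level densities in families of Gr\"ossencharakters associated to CM elliptic curves, Mathematika 72 (2026); arXiv:2405.15597.

\bibitem{FI97} \'E.~Fouvry, H.~Iwaniec, Gaussian primes, Acta Arith. 79 (1997), 249--287.

\bibitem{FI03} \'E.~Fouvry, H.~Iwaniec, Low-lying zeros of dihedral $L$-functions, Duke Math. J. 116 (2003), 189--217.

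\bibitem{GWX} H.~Gou, V.~Y.~Wang, M.~W.~Xu, Landau's problems through ratios of $L$-functions, arXiv:2611.18825.

\bibitem{GR} I.~S.~Gradshteyn, I.~M.~Ryzhik, \textit{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{GMPP} L.~Grimmelt, J.~Merikoski, M.~Pandey, A.~Pascadi, Primes and the M\"obius function over quadratic polynomials, arXiv:2610.41356.

\bibitem{HL} G.~H.~Hardy, J.~E.~Littlewood, Some problems of `Partitio Numerorum' (V): A further contribution to the study of Goldbach's problem, Proc. London Math. Soc. (2) 22 (1924), 46--56.

\bibitem{Holm} K.~Holm, The 1-level density for zeros of Hecke $L$-functions of imaginary quadratic number fields of class number 1, J. Th\'eor. Nombres Bordeaux 37 (2025), 237--283.

\bibitem{IK} H.~Iwaniec, E.~Kowalski, \textit{Analytic number theory}, AMS Colloquium Publications 53, 2004.

\bibitem{ILS} H.~Iwaniec, W.~Luo, P.~Sarnak, Low lying zeros of families of $L$-functions, Publ. Math. IH\'ES 91 (2000), 55--131.

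\bibitem{KPP} J.~Kaczorowski, A.~Perelli, J.~Pintz, A note on the exceptional set for Goldbach's problem in short intervals, Monatsh. Math. 116 (1993), 275--282.

\bibitem{KS} N.~Katz, P.~Sarnak, Zeroes of zeta functions and symmetry, Bull. Amer. Math. Soc. 36 (1999), 1--26.

\bibitem{Mer} J.~Merikoski, On Gaussian primes in sparse sets, Compos. Math. 161 (2025).

\bibitem{Wa} E.~Waxman, Lower order terms for the one level density of a symplectic family of Hecke $L$-functions, J. Number Theory 221 (2021), 447--483.

\end{thebibliography}
\end{document}
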